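# A short proof of Bär's theorem on zero sets of first order elliptic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bär's theorem states that the zeros of finite order of a solution of a first order semilinear elliptic system lie in countably many smooth submanifolds of codimension two, and that the zero set has upper density at most $C(n)k^3$ at a zero of order $k$. We give a short proof that uses neither the Malgrange preparation theorem nor any regularity theory for roots of polynomials. It gives the better bound $\binom n2k^2$, whose exponent is optimal for $n\ge3$.

## 1. Introduction

Let $M$ be a smooth $n$-manifold with any Riemannian metric, and let $E,E'$ be real vector bundles over $M$. Consider
$$L=D+V:C^\infty(M,E)\to C^\infty(M,E').$$
Here $D$ is a linear first order operator with smooth coefficients, and $V:E\to E'$ is a smooth fibre-preserving map that sends the zero section to the zero section. We call $L$ *elliptic* if the symbol $\sigma_D(\xi)$ is injective for every real covector $\xi\ne0$. This includes the usual case of an invertible symbol.

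A zero of a section has *order* $k$ if the Taylor series there begins in degree exactly $k$. Write $\omega_d$ for the volume of the unit ball of $\mathbb R^d$, write $\mathcal H^d$ for Hausdorff measure, and put
$$\Theta^{*d}(Z,p)=\limsup_{r\to0}\frac{\mathcal H^d(Z\cap B(p,r))}{\omega_d\,r^d}.$$

**Theorem.** *Let $L$ be elliptic and let $\varphi$ be a smooth solution of $L\varphi=0$. Let $Z$ be its zero set and $Z_{\rm fin}$ the set of its zeros of finite order.*

*(a) $Z_{\rm fin}$ is contained in a countable union of smooth $(n-2)$-dimensional submanifolds. In particular, its Hausdorff dimension is at most $n-2$.*

*(b) At every zero $p$ of finite order $k$,*
$$\Theta^{*\,n-2}(Z,p)\le\binom n2k^2 .$$
*If $n=2$, then $p$ is an isolated zero.*

For $n=1$ the assertion is that $Z_{\rm fin}$ is empty.

### Previous results

The Main Theorem of Bär [1] is this statement for invertible symbols, with the larger bound $\frac{2^{n-2}}{\omega_{n-2}}\binom n2k^3$ in (b). It extends his earlier work on Dirac operators [2]. I know of no other proof in this generality.

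Bär applies the Malgrange preparation theorem to the components of $\varphi$. He covers the roots of the resulting polynomials by countably many smooth graphs, using a lemma of Yomdin. He then repeats both steps for a resultant, which must be shown to vanish to finite order.

That last point is delicate. Lemma 1 of [1] excludes common *real* roots, whereas a resultant also vanishes at common *complex* roots. Cao [6] points this out and circumvents it in the setting he needs, keeping the rest of Bär's argument.

For the spin Dirac operator with nonsmooth nonlinearities, Borrelli and Wu [3] prove the dimension bound and, under further hypotheses, a stratification. They do not obtain a density bound.

For scalar second order equations, rectifiability of the singular set goes back to Caffarelli–Friedman [5] and Hardt–Simon [10]. Local finiteness of its measure is due to Hardt, M. and T. Hoffmann-Ostenhof and Nadirashvili [9] and to Han–Hardt–Lin [8]. For critical sets of harmonic functions, the sharp quadratic bound conjectured by Lin appears in the recent preprint [11].

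### What is new and what is borrowed

The main new step is Lemma 1: *the components of a homogeneous polynomial solution of a constant coefficient elliptic system have no common factor.* To prove it, we multiply the solution by the logarithm of a supposed factor and apply Liouville's theorem. This also resolves the problem of complex roots for every elliptic operator. The lemma is an analogue of the Brelot–Choquet theorem [4] that a nonzero harmonic polynomial has no nonconstant nonnegative factor.

Lemma 1 lets us use two ideas from the scalar theory. For (a) we apply the implicit function theorem to derivatives of $\varphi$, as in [10]. For (b) we count zeros on two-dimensional slices, as in [9].

The counting statement, Lemma 2, is known from singularity theory, where it is derived from the preparation theorem. Versions of it are used in [8, 9]. We prove it directly from Newton's interpolation formula. Controlling zeros of smooth maps through interpolation is a familiar device; see for instance [7].

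Apart from calculus and linear algebra, the proof uses only the Fourier transform of tempered distributions, elementary algebra of polynomials, and the area formula. It uses no result from the papers cited above. To my knowledge, the quadratic bound is also new for general first order systems.

## 2. Three lemmas

A *form* is a real homogeneous polynomial. Polynomials are *coprime* if they have no nonconstant common factor.

**Lemma 1.** *Let $D_0=\sum_jA_j\partial_j$ have constant real matrix coefficients, and suppose that $\sigma(\xi)=\sum_j\xi_jA_j$ is injective for all $\xi\in\mathbb R^n\setminus\{0\}$. Let $P\ne0$ be a vector of forms of degree $k\ge1$ with $D_0P=0$. Then the components of $P$ have no nonconstant common factor. Consequently, their real linear span contains two coprime forms $F,G$ of degree $k$.*

*Proof.* Suppose $P=qQ$, where $q$ is a real polynomial of degree $d\ge1$ and $Q$ is a vector of polynomials. As a factor of a nonzero form, $q$ is homogeneous. Put
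$$u=P\log q^2,$$
extended by $0$ on the null set $\{q=0\}$. This function is continuous and has polynomial growth. Since $D_0P=0$, for $0<\varepsilon\le1$ we have
$$D_0\big(P\log(q^2+\varepsilon)\big)=\frac{2q^2}{q^2+\varepsilon}\,\sigma(dq)Q .$$
Both $P\log(q^2+\varepsilon)$ and the right side are bounded by a polynomial independent of $\varepsilon$. By dominated convergence,
$$D_0u=2\,\sigma(dq)Q$$
as tempered distributions.

The right side is a polynomial, so $\sigma(\xi)\hat u=0$ on $\mathbb R^n\setminus\{0\}$. On that set $\sigma$ has the smooth left inverse $(\sigma^T\sigma)^{-1}\sigma^T$. Hence $\hat u$ is supported at the origin, and $u$ is a polynomial. But if $P(x)\ne0$, then
$$t^{-k}u(tx)=u(x)+2d\,(\log t)\,P(x)\qquad(t>0),$$
which is not a rational function of $t$. This contradiction proves the first assertion.

Now let $F$ be a nonzero component of $P$. For each irreducible factor of $F$, the elements of the span divisible by that factor form a proper subspace. Choose $G$ outside these finitely many subspaces. ∎

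**Lemma 2.** *Let $F,G\in\mathbb R[s,t]$ be coprime forms of degree $k\ge1$. Put $m=k^2$, $K=[-1,1]^2$ and $\|h\|=\max_{|\beta|\le2m}\sup_K|\partial^\beta h|$. There is $\varepsilon>0$ such that any real $f,g\in C^\infty(K)$ with $\|f-F\|<\varepsilon$ and $\|g-G\|<\varepsilon$ have at most $m$ common zeros in $K$.*

*Proof.* By Bézout's theorem, the ideal $(F,G)$ has codimension $m$ in $\mathbb R[s,t]$. (Indeed, the solutions $(a,b)$ of $aF+bG=0$ are the multiples of $(G,-F)$. So the quotient has Hilbert series $(1-2X^k+X^{2k})/(1-X)^2=(1+X+\dots+X^{k-1})^2$.)

Fix a linear complement $W$ of the ideal, and fix decompositions
$$s^it^j=w_{ij}+a_{ij}F+b_{ij}G\qquad(0\le i,j\le m)\tag{1}$$
with $w_{ij}\in W$ and $a_{ij},b_{ij}\in\mathbb R[s,t]$.

Suppose $f$ and $g$ have $m+1$ distinct common zeros $y_0,\dots,y_m\in K$. Since $\dim W=m$, some nonzero functional $\lambda(h)=\sum_lc_l\,h(y_l)$ vanishes on $W$. Put
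$$\mu=\max_{0\le i,j\le m}|\lambda(s^it^j)| .$$
We claim that, wherever the points lie,
$$|\lambda(h)|\le e^4\mu\,\|h\|\qquad\text{for all }h\in C^\infty(K).\tag{2}$$

Choose a grid $\{s_0,\dots,s_m\}\times\{t_0,\dots,t_m\}\subset K$ of $(m+1)^2$ distinct points that contains every $y_l$. By Newton's interpolation formula in each variable, $h$ agrees on the grid with
$$\sum_{i,j=0}^m h_{ij}\,(s-s_0)\cdots(s-s_{i-1})\,(t-t_0)\cdots(t-t_{j-1}),$$
where $h_{ij}=h[s_0,\dots,s_i;t_0,\dots,t_j]$ is the divided difference. The mean value theorem for divided differences, applied in each variable, gives $|h_{ij}|\le\|h\|/(i!\,j!)$. The absolute values of the coefficients of the polynomial multiplying $h_{ij}$ sum to at most $2^{i+j}$. Hence $|\lambda(h)|\le\mu\|h\|\sum_{i,j}2^{i+j}/(i!\,j!)$, which proves (2).

Since $\lambda\neq0$, (2) shows that $\mu>0$. Now $\lambda$ annihilates $W$ and all multiples of $f$ and $g$. So (1) and (2) give
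$$|\lambda(s^it^j)|=\big|\lambda\big(a_{ij}(F-f)+b_{ij}(G-g)\big)\big|\le C\varepsilon\mu\qquad(0\le i,j\le m),$$
where $C$ depends only on $m$ and the fixed polynomials $a_{ij},b_{ij}$. Thus $\mu\le C\varepsilon\mu$, which is impossible if $C\varepsilon<1$. ∎

The last lemma is a standard general position statement.

**Lemma 3.** *Let $F,G$ be coprime forms of degree $k\ge1$ on $\mathbb R^n$, $n\geq 2$. After a rotation of the coordinates, their restrictions to every coordinate $2$-plane are coprime.*

*Proof.* Let $R(v,w)$ be the resultant of the binary forms $F(sv+tw)$ and $G(sv+tw)$. It is a polynomial in $(v,w)$, and it is nonzero exactly when these binary forms are coprime.

Fix $v$ with $F(v)G(v)\ne0$, and use coordinates $x=sv+w$ with $w\in v^\perp$. Then $F$ and $G$ have degree $k$ in $s$. By Gauss's lemma they remain coprime over the field of rational functions of $w$. Hence $R(v,\cdot)\not\equiv0$ on $v^\perp$, so $F$ and $G$ are coprime on some $2$-plane.

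The group $SO(n)$ acts transitively on $2$-planes. So for each $i<j$ the analytic function $T\mapsto R(Te_i,Te_j)$ on $SO(n)$ is not identically zero. Since $SO(n)$ is connected, the product of these functions is not identically zero either. ∎

## 3. Proof of the theorem

Let $p$ be a zero of finite order $k$. Take normal coordinates centred at $p$ and trivialize the bundles. Write $\varphi=P+O(|x|^{k+1})$, where $P\neq0$ is a vector of forms of degree $k$. Since $V$ is smooth and preserves the zero section, the equation gives
$$\sum_jA_j(x)\,\partial_j\varphi=O(|\varphi|)=O(|x|^k),$$
where the $A_j$ are the leading coefficients of $D$. The terms of degree $k-1$ give
$$D_0P=0,\qquad D_0=\sum_jA_j(0)\,\partial_j .$$
So Lemma 1 applies to $P$. If $n=1$, then $x$ divides $P$, so no such $p$ exists. From now on let $n\ge2$.

**Proof of (a).** Choose a multi-index $\beta$ with $|\beta|=k-1$ and $\partial^\beta P\ne0$. Then $\partial^\beta P$ is a vector of linear forms annihilated by $D_0$. By Lemma 1, two of its components, say $\partial^\beta P_a$ and $\partial^\beta P_b$, are linearly independent. They are the differentials at $p$ of $\partial^\beta\varphi_a$ and $\partial^\beta\varphi_b$. Hence, in a neighbourhood of $p$,
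$$\{\partial^\beta\varphi_a=\partial^\beta\varphi_b=0\}$$
is a smooth $(n-2)$-dimensional submanifold. It contains every zero of order $k$ in that neighbourhood. Countably many such neighbourhoods cover the set of zeros of order $k$. Taking the union over $k$ proves (a).

**Proof of (b).** Let $F,G$ be the coprime linear combinations of the components of $P$ given by Lemma 1. Let $f,g$ be the same combinations of the components of $\varphi$, so that $f=g=0$ on $Z$. Rotate the coordinates as in Lemma 3.

Fix a coordinate $2$-plane $\Pi$, and let $K=[-1,1]^2\subset\Pi$. For small $\rho>0$ and small $z\in\Pi^\perp$, consider the functions
$$y\mapsto\rho^{-k}f(\rho y+z),\qquad y\mapsto\rho^{-k}g(\rho y+z)\qquad(y\in K).$$
For $z=0$, Taylor's theorem shows that they converge to $F|_\Pi$ and $G|_\Pi$, with all derivatives, as $\rho\to0$. Fix $\rho$ so small that they satisfy the hypothesis of Lemma 2. By continuity they still satisfy it for all sufficiently small $z$.

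There are finitely many coordinate planes. So for all small $r$, the set $S=Z\cap B(0,r)$ satisfies
$$\#\big(S\cap(z+\Pi)\big)\le k^2\quad\text{for every coordinate 2-plane }\Pi\text{ and every }z\in\Pi^\perp.\tag{3}$$
If $n=2$, this says that $S$ is finite. Then $p$ is isolated and the density equals $1$.

Let $n\ge3$. Some $k$-th derivative of $\varphi$ is nonzero near $p$, so $S\subset Z_{\rm fin}$ for small $r$. By (a), $S$ is a countable disjoint union of Borel subsets of smooth $(n-2)$-dimensional submanifolds. On each of these, let $J_\Pi\ge0$ be the Jacobian of the orthogonal projection to $\Pi^\perp$. The Cauchy–Binet formula gives $\sum_\Pi J_\Pi^2=1$, hence $\sum_\Pi J_\Pi\ge1$. By the area formula and (3), in the Euclidean metric,
$$\mathcal H^{n-2}(S)\le\sum_\Pi\int_SJ_\Pi\,d\mathcal H^{n-2}
=\sum_\Pi\int_{\Pi^\perp\cap B(0,r)}\#\big(S\cap(z+\Pi)\big)\,dz
\le\binom n2k^2\,\omega_{n-2}\,r^{n-2}.$$
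On $B(0,r)$ the Riemannian and Euclidean metrics agree up to a factor $1+o(1)$ as $r\to0$. This proves (b). ∎

## 4. The exponent is optimal

The classical spherical harmonics show that $k^2$ cannot be replaced by a lower power when $n\ge3$.

Given $k\ge1$, put $\ell=k+1$ and $j=\lfloor\ell/2\rfloor$. Let $h$ be the homogeneous harmonic polynomial of degree $\ell$ on $\mathbb R^3$ that equals $P_\ell^j(\cos\theta)\cos j\phi$ on the unit sphere, where $P_\ell^j$ is the associated Legendre function. On the sphere, $h$ vanishes along $\ell-j$ parallels and $2j$ meridians. At each of their $2j(\ell-j)$ crossings, the tangential derivatives of $h$ vanish, and so does the radial derivative $\ell h$. Thus $dh$ vanishes on $2j(\ell-j)$ rays.

Regard $h$ as a function on $\mathbb R^3\times\mathbb R^{n-3}$. Then $\varphi=dh$ solves the elliptic system $(d+d^*)\varphi=0$ on differential forms and has a zero of order $k$ at the origin. The product of each ray with $\mathbb R^{n-3}$ contributes $\tfrac12$ to the density. Therefore
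$$\Theta^{*\,n-2}(Z,0)\ge j(\ell-j)=\Big\lfloor\frac{(k+1)^2}4\Big\rfloor\ge\frac{k^2}4 .$$

## References

1. C. Bär, *Zero sets of solutions to semilinear elliptic systems of first order*, Invent. Math. 138 (1999), 183–202; arXiv:math/9805065.
2. C. Bär, *On nodal sets for Dirac and Laplace operators*, Comm. Math. Phys. 188 (1997), 709–721.
3. W. Borrelli and R. Wu, *On the nodal set of solutions to Dirac equations*, arXiv:2312.07918.
4. M. Brelot and G. Choquet, *Polynômes harmoniques et polyharmoniques*, Second colloque sur les équations aux dérivées partielles (Bruxelles, 1954), 45–66.
5. L. Caffarelli and A. Friedman, *Partial regularity of the zero-set of solutions of linear and superlinear elliptic equations*, J. Differential Equations 60 (1985), 420–433.
6. Z. Cao, *Recovering complex structure from $(n,0)$-form with implications for Vafa–Witten equation*, arXiv:2609.27114.
7. L. Gass and M. Stecconi, *The number of critical points of a Gaussian field: finiteness of moments*, Probab. Theory Related Fields 190 (2024).
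8. Q. Han, R. Hardt and F.-H. Lin, *Geometric measure of singular sets of elliptic equations*, Comm. Pure Appl. Math. 51 (1998), 1425–1443.
9. R. Hardt, M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof and N. Nadirashvili, *Critical sets of solutions to elliptic equations*, J. Differential Geom. 51 (1999), 359–373.
10. R. Hardt and L. Simon, *Nodal sets for solutions of elliptic equations*, J. Differential Geom. 30 (1989), 505–522.
11. *Sharp upper bounds for critical sets of harmonic functions*, preprint, arXiv:2612.11442.
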